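\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Short Proofs for Maximum $k$-Coverage and Partial $k$-Dominating Set
via Depth-First Search and Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Maximum $k$-Coverage asks how many elements can be covered by $k$ out of $n$
given sets. Fischer, K\"unnemann and Redzic showed that, for universe size $u$,
set size $s$ and frequency $f$, it can be solved in linear time plus
\[
 \Big(\min\{n,\,f\min\{u^{1/3},\sqrt s\}\}^{k}
 +\min\{n,\,f\min\{\sqrt u,s\}\}^{\omega k/3}\Big)\cdot g(k)(sf)^{O(1)},
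\]
and that a polynomially faster algorithm would speed up clique or 3-uniform
hyperclique detection. They proved the analogous result for Partial
$k$-Dominating Set.

We give a short, self-contained proof of both results. (1) One algorithm handles
all parameter ranges. Its correctness rests on one exchange inequality and on a
depth-first search that is stopped at the right moment. (2) All lower bounds come
from one parity gadget, in which the coverage of every solution has a closed form.
We state the lower bounds as unconditional reductions, so they keep their content
after the recent refutation of the hyperclique hypothesis.
\end{abstract}

\section{Introduction}

Suppose that a city can afford $k$ sensors and has $n$ candidate sites, where a
sensor at site $i$ monitors a set $S_i$ of the city's $u$ streets. How many
streets can be monitored? This is \emph{Maximum $k$-Coverage}, or \emph{Max
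$k$-Cover}: given $\F=\{S_1,\dots,S_n\}$ over the universe $[u]$, maximize the
size of a union of $k$ members. When $\F$ consists of the closed neighborhoods of
a graph, the problem is called \emph{Partial $k$-Dominating Set}.

In the worst case both problems are hard. Beating the greedy approximation ratio
$1-1/e$ for Max $k$-Cover is NP-hard~\cite{Feige}. The method of Eisenbrand and
Grandoni~\cite{EG} solves Partial $k$-Dominating Set in time $n^{k+o(1)}$ for
large $k$, and P\u{a}tra\c{s}cu and Williams~\cite{PW} turned any polynomial
improvement into a faster SAT algorithm. Fischer, K\"unnemann and
Redzic~\cite{FKR} refined this picture. They bounded the running time in terms of
$n$, $u$, the maximum set size $s$ and the maximum frequency $f$ (the largest
number of sets containing one element), and gave matching reductions.

Their algorithm distinguishes three ranges of $u$ relative to $s$. Each range has
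its own procedure and its own running time calculation.

\begin{center}
\textbf{Question 1:} Does one algorithm, with one analysis, attain the bound for
all parameters?
\end{center}

Their reductions pass through variants of Orthogonal Vectors and of Maximum and
Minimum Inner Product. The instances are regularized one arity at a time, even and
odd arities are treated differently, and a penalty gadget forces solutions into
the intended shape.

\begin{center}
\textbf{Question 2:} Can the hard instances be written down directly?
\end{center}

\subsection{Our Results}

We answer both questions affirmatively, and so obtain short proofs of the two main
theorems of~\cite{FKR}. Let $\omega$ be the matrix multiplication exponent, and
for $h\ge2$ put
\begin{equation}\label{eq:N}
 N_h=\min\big\{n,\ f\cdot\min\{u^{1/h},\,s^{1/(h-1)}\}\big\}.
\end{equation}

\begin{theorem}[Partial $k$-Dominating Set {\cite[Theorem 1.1]{FKR}}]\label{thm:pds}
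On $n$-vertex graphs with optimum $t$, Partial $k$-Dominating Set can be solved in
linear time plus
\[
 \big(\min\{n,t^{3/2}\}^k+\min\{n,t^2\}^{\omega k/3}\big)\cdot g(k)\,t^{O(1)}.
\]
An algorithm that is polynomially faster than the first (respectively second) term
refutes the 3-uniform hyperclique (respectively clique) hypothesis.
\end{theorem}

\begin{theorem}[Max $k$-Cover {\cite[Theorem 1.2]{FKR}}]\label{thm:cover}
Max $k$-Cover can be solved in linear time plus
\[
 \big(N_3^{\,k}+N_2^{\,\omega k/3}\big)\cdot g(k)(sf)^{O(1)}.
\]
An algorithm that is polynomially faster than the first (respectively second) term
refutes the 3-uniform hyperclique (respectively clique) hypothesis.
\end{theorem}

In~\cite{FKR} the minimum with $n^k$ is written outside the sum. Since
$\omega\le3$, this changes the bounds by a factor of at most $2$. The formal
versions of the two theorems are Theorems~\ref{thm:alg-cover}, \ref{thm:alg-pds}
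and~\ref{thm:lb}. The last one holds separately in every polynomial parameter
regime. It also contains the $h$-uniform hyperclique and $k$-OV lower bounds of
\cite[Theorems 4.1 and 4.2]{FKR}. We do not treat the additional results
of~\cite{FKR} that are parameterized by the number of edges.

\paragraph{The status of the hypotheses.}
Three recent preprints refute the hyperclique hypothesis~\cite{ALPPW,CIMY,Fischer}.
For example, $4$-hypercliques in $3$-uniform hypergraphs can be detected in time
$O(n^{3.957})$~\cite{CIMY}. Taken literally, a theorem that assumes this
hypothesis is now vacuous, and it no longer shows that the running times above are
optimal. We make no use of this. We prove the reductions themselves, and for a
general exponent, so they also transfer any weaker hardness assumption about large
(hyper)cliques.

\subsection{Technical Overview}

\paragraph{The algorithm.}
We keep the plan of~\cite{FKR}. First restrict attention to the largest sets. Then
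guess a part of the solution that is cheap to enumerate. Finally find the rest as
a maximum-weight triangle, in the manner of~\cite{NP,Cai}. The last step works if
the rest splits into three nearly equal parts such that no element is covered by
all three; this is a balanced \emph{arity-reducing hypercut}. Three changes
shorten the proof.

First, \cite{FKR} obtains the hypercut by sorting structures called bundles,
packing them greedily into three bins, and repairing the balance with two guessed
bundles. We run a depth-first search on the solution and stop when the unvisited
part is twice as large as the finished part. The stack is the part to guess, the
finished part is one side of the cut, and \emph{any} halving of the unvisited part
gives the other two. The stopping trick comes from the study of long paths in
graphs, see Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS} and Dudek and
Pra\l{}at~\cite{DP}.

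Second, the exchange lemma and the Regularization Lemma of~\cite{FKR} are both
read off from a single inequality. (Keeping only the largest sets under a
frequency bound was used earlier for approximation~\cite{SF}.)

Third, we regularize \emph{before} guessing. This leaves $O(fu/\sigma)$ candidate
sets, each of size at most $\sigma$. Guessing then costs
$O(f\min\{\sqrt\sigma,u/\sigma\})\le O(fu^{1/3})$ per set. Hence the separate
algorithms for small and intermediate universes are not needed.

\paragraph{The lower bounds.}
In a regular graph, the number of edges covered by $j$ vertices depends only on
$j$ and on the number of edges among them. This is the classical source of
hardness for partial covering~\cite{Cai}. We get the same effect for every arity
$h$ by attaching $h$ bits to each $h$-tuple of vertices, with a parity that
records whether the tuple is forbidden. The gadget is a stripped-down relative of
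the signed product of Fischer, K\"unnemann, Red\v{z}i\'c and
Stie\ss~\cite{FKRS}. Its coverage formula is exact for \emph{all} vertex sets, and
its sign does not depend on $h$. So we need no penalty gadget and no distinction
between even and odd $h$. As in~\cite{ABDN,FKR}, we group vertices into blocks,
and as in~\cite{FKR}, we use labels to control the frequency.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. The numbers $k$ and $h$ are constants, and
$O(\cdot)$ hides factors that depend on them. In Section~\ref{sec:alg}, exponents
written $O(1)$ are absolute constants. The parameters $n,u,s,f\ge1$ may be any
upper bounds on the respective quantities. Families are indexed, so equal sets
with different indices count as different members. A \emph{solution} consists of
at most $k$ members, and $U(X)$ denotes the union of the members of $X$.

The only outside fact we use is the definition of $\omega\in[2,3]$: for every
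$\eps>0$, two $D\times D$ matrices with $0/1$ entries can be multiplied over the
integers in time $O(D^{\omega+\eps})$.

A \emph{$K$-clique} in an $h$-uniform hypergraph is a set of $K$ vertices all of
whose $h$-subsets are edges. In \emph{$k$-OV} we are given sets
$A_1,\dots,A_k\subseteq\{0,1\}^d$ of $\nu$ vectors each. We must decide whether
one vector can be picked from each set so that no coordinate equals $1$ in all $k$
vectors. The hypotheses state that, for every $\eps>0$, there is no algorithm for
\begin{itemize}[itemsep=0pt]
\item $K$-clique in $m$-vertex graphs in time $O(m^{\omega K/3-\eps})$, for any
 $K\ge3$ (\emph{clique hypothesis});
\item $K$-clique in $m$-vertex $h$-uniform hypergraphs in time $O(m^{K-\eps})$,
 for any $K>h$, where $h\ge3$ (\emph{$h$-uniform hyperclique
 hypothesis}~\cite{LVW});
\item $k$-OV in dimension $\nu^{o(1)}$ in time $O(\nu^{k-\eps})$ (\emph{$k$-OV
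 hypothesis}).
\end{itemize}

\section{Algorithms for Max $k$-Cover and Partial $k$-Dominating Set}\label{sec:alg}

This section proves the two upper bounds. Both algorithms are deterministic.

\begin{theorem}\label{thm:alg-cover}
An optimal solution to Max $k$-Cover can be found in time linear in the input plus
$O\big((N_3^{\,k}+N_2^{\,\omega k/3})(sf)^{O(1)}\big)$.
\end{theorem}

\begin{theorem}\label{thm:alg-pds}
An optimal solution to Partial $k$-Dominating Set can be found in time linear in
the input plus
$O\big((\min\{n,t^{3/2}\}^k+\min\{n,t^2\}^{\omega k/3})\,t^{O(1)}\big)$, where $t$
is the optimum.
\end{theorem}

We begin by locating an optimal solution among the largest sets.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $|S_1|\ge\dots\ge|S_n|\ge1$ and $k\ge1$. Among the optimal solutions
$I\subseteq[n]$, take one that minimizes $\sum_{i\in I}i$. Suppose that all of its
sets have size at most $\sigma$. Then
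\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\max I\le kf\sigma$, and
\item if $n\ge 2kf$ and $|S_{2kf}|\ge\sigma$, then $\max I\le 2uf/\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j=\max I$ and $Y=\bigcup_{i\in I\setminus\{j\}}S_i$. For $i<j$, the solution
$(I\setminus\{j\})\cup\{i\}$ has a smaller index sum, so it is not optimal. Thus
$|S_i\setminus Y|<|S_j\setminus Y|\le|S_j|$, which gives
$|S_i\cap Y|\ge|S_i|-|S_j|+1$. Each element of $Y$ lies in at most $f$ sets, so
\[
 \sum_{i<j}\big(|S_i|-|S_j|+1\big)\ \le\ f|Y|\ \le\ (k-1)f\sigma .
\]
Every term is at least $1$, and (i) follows. In case (ii) we have
$|S_j|\ge\sigma/2$, since otherwise $j>2kf$ and each of the first $2kf$ terms
exceeds $\sigma/2$. So $S_1,\dots,S_j$ all have size at least $\sigma/2$, while
their total size is at most $uf$.
\end{proof}

\paragraph{Chains and hypercuts.}
A sequence $P=(P_1,\dots,P_p)$ of members of $\F$ is a \emph{chain} if, for every
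even $i\le p$, some element of $P_1\cup\dots\cup P_{i-1}$ lies in $P_i$ and, when
$i<p$, also in $P_{i+1}$. Sequences of length $0$ or $1$ are chains, and so is
every prefix of a chain. Chains are an ordered version of the bundles
of~\cite{FKR}.\footnote{The argument in~\cite{FKR} takes distinct maximal bundles
to be disjoint. This can fail, for instance when the only triples of sets with a
common element are $\{1,2,3\}$ and $\{1,2,4\}$. Extracting bundles one after
another, as our search does, avoids the issue.}

\begin{lemma}[Splitting]\label{lem:split}
Every subfamily of $k\ge1$ members can be partitioned into a chain $P$ and two
families $A,R$ such that $|R|-2|A|\in\{0,1\}$ and no element of $U(A)$ lies in two
members of $R$.
\end{lemma}

\begin{proof}
Start with all $k$ members in $R$, and with $A$ and $P$ empty. While $R$ is
nonempty, perform the following round.
\begin{enumerate}[itemsep=0pt]
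\item Move any member of $R$ to $P$.
\item As long as some element of $U(P)$ lies in two members of $R$, move these two
 together to the end of $P$.
\item Move the members of $P$ to $A$, one at a time, starting from the last.
\end{enumerate}
After every move, $P$ is a chain. During step 3, no element of $U(P)$ lies in two
members of $R$, and $R$ never gains members. So at all times no element of $U(A)$
lies in two members of $R$. The quantity $|R|-2|A|$ starts at $k$, ends at $-2k$,
and drops by $1$ or $2$ with each move. Hence at some moment it equals $0$ or $1$.
\end{proof}

\begin{lemma}[Listing]\label{lem:list}
Let $\F$ have $N\ge1$ members and put $\mu=\min\{N,f\sqrt s\}$. The chains of
length $p\le k$ can be listed in time $O(\mu^p(Ns)^{O(1)})$.
\end{lemma}

\begin{proof}
There are $N$ choices for $P_1$. For each even $i$ there are at most $ks$ choices
for the shared element, and then at most $f$ choices for each of $P_i$ and
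$P_{i+1}$. So there are at most $N(ks)^{p/2}f^p$ chains, and trivially at most
$N^p$. This is $O(N\mu^p)$. To list them, test all $N$ extensions of each chain of
length $p-1$.
\end{proof}

\subsection{Algorithm for Partial $k$-Dominating Set}

The next proposition is the core of both algorithms.

\begin{proposition}\label{prop:core}
On $N$ sets of size at most $s$ and frequency at most $f$, Max $k$-Cover can be
solved in time
$O\big((\min\{N,f\sqrt s\}^k+N^{\omega k/3})(Ns)^{O(1)}\big)$.
\end{proposition}

\begin{proof}
If $N\le k$, take all sets. Otherwise run the following algorithm.

\begin{algo}\label{alg:core}
For each chain $P$ of length $p\le k$, put $c=\lfloor(k-p)/3\rfloor$ and write
$\bar X=U(X)\setminus U(P)$. Maximize the \emph{score}
\[
 |U(P)|+|\bar A\setminus\bar B|+|\bar B\setminus\bar C|+|\bar C\setminus\bar A|
\]
over all $A,B,C\subseteq\F$ with $|A|=|B|=c$ and $|C|=k-p-2c$. Return
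$P\cup A\cup B\cup C$ for the highest score found.
\end{algo}

\emph{Correctness.} An element that lies in one or two of $\bar A,\bar B,\bar C$
lies in exactly one of the three differences. An element that lies in all three
lies in none of the differences. So the score equals
\[
 |U(P\cup A\cup B\cup C)|-|\bar A\cap\bar B\cap\bar C| ,
\]
which is at most the coverage of the solution $P\cup A\cup B\cup C$. Now apply
Lemma~\ref{lem:split} to an optimal solution with exactly $k$ members. Then
$k-p=|A|+|R|\in\{3|A|,3|A|+1\}$, so $|A|=c$. Let $B$ be any $c$ members of $R$ and
let $C=R\setminus B$. No element of $U(A)$ lies in two members of $R$, so
$\bar A\cap\bar B\cap\bar C=\emptyset$, and this score equals the optimum.

\emph{Running time.} For fixed $P$ we use the standard encoding of small weights
as exponents~\cite{Yuval,Zwick}. Define matrices over $\mathbb Z[z]$ by
\[
 M_1[A,B]=z^{|\bar A\setminus\bar B|},\qquad
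 M_2[B,C]=z^{|\bar B\setminus\bar C|},\qquad
 M_3[C,A]=z^{|\bar C\setminus\bar A|}.
\]
No cancellation occurs, so the best score is $|U(P)|$ plus the degree of
$\sum_{A,C}(M_1M_2)[A,C]\cdot M_3[C,A]$. A pair $(A,C)$ attaining this degree,
followed by a scan over $B$, gives a best triple. The matrices have dimensions at
most $N^{c+2}$ and entries of degree at most $ks$. Hence $M_1M_2$ is obtained from
$(ks+1)^2$ products of $0/1$ matrices. Multiplying with exponent $\omega+1/k$, we
spend $O(N^{\omega c}(Ns)^{O(1)})$ time on $P$. By Lemma~\ref{lem:list}, the total
time is $(Ns)^{O(1)}$ times
\[
 O\Big(\sum_{p=0}^k\mu^p\,(N^{\omega/3})^{k-p}\Big)
 =O\big(\mu^k+N^{\omega k/3}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg-pds}]
If the maximum degree is $\Delta$, the closed neighborhoods form an instance with
$s=f=\Delta+1\le t$. Bucket-sort them by size. By Lemma~\ref{lem:exchange}(i) we
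may keep only the first $kfs\le kt^2$. Now apply Proposition~\ref{prop:core}, with
$N\le\min\{n,kt^2\}$ and $f\sqrt s\le t^{3/2}$.
\end{proof}

\subsection{Extending to Max $k$-Cover}

To bring in the universe size, we branch on the $2kf$ largest sets.

\begin{algo}[$\textsc{Cover}(\F,k)$]\label{alg:cover}
Discard empty sets. If $k=0$ or no set remains, return the empty solution.
Otherwise sort the sets by non-increasing size, and return the best of the
following solutions.
\begin{enumerate}[itemsep=0pt]
\item For each $i\le\min\{|\F|,2kf\}$, take $S_i$ together with the sets chosen by
 $\textsc{Cover}(\{S\setminus S_i:S\in\F\},k-1)$.
\item If $|\F|>2kf$, let $\sigma=|S_{2kf}|$, and take the solution of
 Proposition~\ref{prop:core} for the sets $S_i$ with
 $2kf<i\le\min\{kf\sigma,\,2uf/\sigma\}$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:alg-cover}]
In linear time, discard all but the $kfs$ largest sets, as
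Lemma~\ref{lem:exchange}(i) allows. Then run Algorithm~\ref{alg:cover}. The bounds
$n,u,s,f$ stay valid in all recursive calls, and we keep them fixed.

\emph{Correctness.} Let $I$ be the optimal solution of Lemma~\ref{lem:exchange}.
If $I$ contains an index $i\le2kf$, step 1 finds an optimal solution, by induction
on $k$. Otherwise all sets of $I$ have size at most $\sigma=|S_{2kf}|$. Then both
parts of the lemma apply, so all sets of $I$ are available in step 2.

\emph{Running time.} Step 2 handles $N=O(\min\{n,f\sigma,fu/\sigma\})$ sets of
size at most $\sigma\le s$. Since
\[
 \min\{\sigma,u/\sigma\}\le\sqrt u
 \qquad\text{and}\qquad
 \min\{\sqrt\sigma,u/\sigma\}\le(\sqrt\sigma)^{2/3}(u/\sigma)^{1/3}=u^{1/3},
\]
we have $N=O(N_2)$ and $\min\{N,f\sqrt\sigma\}=O(N_3)$. Put
$\lambda=\max\{N_3,N_2^{\omega/3}\}$. Each call makes at most
$\min\{n,2kf\}=O(\lambda)$ recursive calls, so there are $O(\lambda^i)$ calls at
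depth $i$. By Proposition~\ref{prop:core}, each of them does
$O(\lambda^{k-i}(sf)^{O(1)})$ work of its own. The total is
$O(\lambda^k(sf)^{O(1)})$.
\end{proof}

\section{Conditional Lower Bounds via $(k,h)$-Packing}\label{sec:lb}

Let $u,s,f,t$ be fixed positive rational powers of $n$. We consider either of the
following problems.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Max $k$-Cover on instances whose four parameters are at most $n,u,s,f$. Here
 $N_h$ is given by~\eqref{eq:N}.
\item Partial $k$-Dominating Set on graphs with at most $n$ vertices and optimum
 at most $t$. Here we set $N_h=\min\{n,t^{h/(h-1)}\}$.
\end{enumerate}

\begin{theorem}\label{thm:lb}
Let $h\ge2$, $k\ge1$, $\gamma\ge h$ and $0<\eps<1$. Suppose that (a) or (b) can be
solved in time linear in the input plus $O(N_h^{\gamma-\eps})$. Then there is
$\eps'>0$ such that the following hold.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
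\item For every sufficiently large constant $r$, we can detect $kr$-cliques in
 $m$-vertex $h$-uniform hypergraphs in time $O(m^{r(\gamma-\eps')})$.
\item If $h=k$, we can solve $k$-OV in dimension $\nu^{o(1)}$ in time
 $O(\nu^{\gamma-\eps'})$.
\end{enumerate}
\end{theorem}

For $h=2$, $k\ge3$ and $\gamma=\omega k/3$, conclusion (i) contradicts the clique
hypothesis. For $k\ge h\ge3$ and $\gamma=k$, it contradicts the $h$-uniform
hyperclique hypothesis. For $h=k=\gamma$, conclusion (ii) contradicts the $k$-OV
hypothesis. The cases $h=2,3$ are the lower bounds in Theorems~\ref{thm:pds}
and~\ref{thm:cover}. In every regime one of the two terms $N_3^k$ and
$N_2^{\omega k/3}$ dominates, so their sum is matched as well.

To treat all source problems at once, we use the following common form. In
\emph{$(k,h)$-Packing} we are given a set $V$ of $m$ points, a set
$\Phi\subseteq V^h$ of forbidden tuples, and a list of $\ell$ subsets of $V$,
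called \emph{blocks}, all of the same size $r\ge1$. The question is whether there
are $k$ pairwise disjoint blocks whose union $D$ satisfies
$\Phi\cap D^h=\emptyset$.

\begin{lemma}[Parity gadget]\label{lem:parity}
Let $|W|=M$ and $\Psi\subseteq W^h$. For $v\in W$ define
\begin{align*}
 Z&=\{(w,b)\in W^h\times\{0,1\}^h:\ b_1+\dots+b_h\text{ is even if and only if }
 w\in\Psi\},\\
 Z_v&=\{(w,b)\in Z:\ w_i=v\text{ and }b_i=1\text{ for some }i\}.
\end{align*}
Then every $L\subseteq W$ satisfies
\[
 \Big|\bigcup_{v\in L}Z_v\Big|=T(|L|)-|\Psi\cap L^h|,
 \qquad\text{where}\quad T(j)=\tfrac12\big((2M)^h-(2M-j)^h+j^h\big).
\]
Moreover, $T(j+1)\ge T(j)+M^{h-1}$ for $0\le j<M$.
\end{lemma}

\begin{proof}
Let $j=|L|$. Call $(w,b)\in W^h\times\{0,1\}^h$ \emph{missed} if $b_i=0$ whenever
$w_i\in L$. There are $(2M-j)^h$ missed pairs, and the uncovered elements are the
missed pairs that lie in $Z$. The $j^h$ missed pairs with $w\in L^h$ have $b=0$,
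so exactly $|\Psi\cap L^h|$ of them lie in $Z$. Of the other missed pairs exactly
half lie in $Z$: flipping $b_i$ at the first $i$ with $w_i\notin L$ is an
involution on them that changes the parity. Subtracting both counts from
$|Z|=\frac12(2M)^h$ gives the formula. Finally,
$T(j+1)-T(j)\ge\frac h2(2M-j-1)^{h-1}\ge M^{h-1}$.
\end{proof}

\begin{lemma}[Reduction]\label{lem:reduction}
Given a $(k,h)$-Packing instance with $kr\le m$ and an integer $q\ge1$, we can
construct a family of $\ell$ sets and an integer $\tau$ in time
$m^{O(1)}(\ell+q)q^{h-1}$ such that
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item the universe has at most $(2mq)^h$ elements, the sets have size at most
 $hm(2mq)^{h-1}$, and the frequencies are at most $h\lceil\ell/q\rceil$;
\item some $k$ sets cover at least $\tau$ elements if and only if we were given a
 yes-instance;
\item any $k-1$ sets cover at most $\tau-(mq)^{h-1}$ elements.
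\end{enumerate}
\end{lemma}

\begin{proof}
Give each block $X$ a label $g(X)\in[q]$, using each label at most
$\lceil\ell/q\rceil$ times. Let $W=V\times[q]$, so $M=mq$. Put a tuple of $W^h$
into $\Psi$ if its projection to $V^h$ lies in $\Phi$, or if two of its entries
have the same point but different labels. With the notation of
Lemma~\ref{lem:parity}, the universe is $Z$, the threshold is $\tau=T(kr)$, and
the sets are
\[
 S_X=\bigcup_{v\in X}Z_{(v,g(X))}\qquad\text{for each block }X.
\]
The size bounds follow from $|Z|\le(2M)^h$ and $|Z_w|\le h(2M)^{h-1}$ for
$w\in W$, and direct enumeration gives the time bound. An element $(w,b)$ lies in
$S_X$ only if $g(X)$ is the label of one of the $h$ entries of $w$. This proves
(i).

For blocks $X_1,\dots,X_k$, not necessarily distinct, let
$L=\bigcup_iX_i\times\{g(X_i)\}$. Their sets cover $T(|L|)-|\Psi\cap L^h|$
elements. As $|L|\le kr\le M$ and $T$ is strictly increasing, this reaches $\tau$
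exactly when $|L|=kr$ and $\Psi\cap L^h=\emptyset$. Suppose two of the blocks
share a point. If their labels are equal then $|L|<kr$, and if not then $L^h$
meets $\Psi$. Suppose instead that the blocks are pairwise disjoint, with union
$D$. Then $|L|=kr$, and $L^h$ avoids $\Psi$ exactly when $D^h$ avoids $\Phi$. This
proves (ii). With only $k-1$ blocks we have $|L|\le kr-1$, which gives (iii).
\end{proof}

It remains to choose $q$.

\begin{lemma}\label{lem:packing}
Under the assumption of Theorem~\ref{thm:lb}, there are $\delta,\eps'>0$ such that
$(k,h)$-Packing with $m\le\ell^\delta$ can be solved in time
$O(\ell^{\gamma-\eps'})$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be a small constant, and assume that $\ell$ is large. Pad $V$ with
unused points so that $m=\lfloor\ell^\delta\rfloor$. If $kr>m$, the answer is no.
Since $N_h$ is a positive power of $n$, we can choose $n$ with
$\ell m^{2h+2}\le N_h\le O(\ell m^{2h+2})$. In particular $n\ge\ell m^{2h+2}$.

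\emph{Problem (a).} Let $Q=\min\{u^{1/h},s^{1/(h-1)}\}$, and apply
Lemma~\ref{lem:reduction} with $q=\lceil\ell m/f\rceil$. There are $\ell\le n$
sets. The frequencies are at most $h\lceil f/m\rceil\le f$, because $f\ge h$ and
$m\ge2h$. Further,
\[
 m^2q\le\ell m^3/f+m^2=o(Q).
\]
Indeed, $\ell m^3=o(N_h)$ and $N_h\le fQ$, while $m^2=o(Q)$ because $Q$ is a
positive power of $n\ge\ell$ and $\delta$ is small. So the universe has size at
most $Q^h\le u$, and the sets have size at most $Q^{h-1}\le s$. Thus the assumed
algorithm applies, and it decides the Packing instance.

\emph{Problem (b).} Apply Lemma~\ref{lem:reduction} with
$q=\lceil\ell^{1/h}\rceil$, and form the bipartite incidence graph of sets and
elements. It has $O(\ell m^h)\le n$ vertices. Element vertices have degree at most
$hq^{h-1}$, and set vertices have degree $O(m^hq^{h-1})$. So the optimum is
$O(m^h\ell^{1-1/h})$. This is at most $t$, because
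$t\ge N_h^{1-1/h}\ge m^{h+1}\ell^{1-1/h}$.

Set vertices dominate themselves and the elements they cover. By
Lemma~\ref{lem:reduction}(iii), a solution that contains an element vertex
dominates at most
\[
 \tau-(mq)^{h-1}+k+khq^{h-1}<\tau+k
\]
vertices. Hence the optimum is at least $\tau+k$ if and only if the Packing
instance is a yes-instance.

\emph{Running time.} Let $\eta\in(0,\frac12]$ be a constant, chosen in case (a) so
that $f\ge n^\eta$. In both cases $q=O(m\ell^{1-\eta})$. So building and reading
the instance takes time $m^{O(1)}\ell^{h-\eta}$, and the assumed algorithm takes a
further $m^{O(1)}\ell^{\gamma-\eps}$. The exponents of $m$ depend only on $h$ and
$\gamma$. As $h\le\gamma$, the total is $O(\ell^{\gamma-\eps'})$ with
$\eps'=\frac12\min\{\eps,\eta\}$, once $\delta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
(i) Fix $r>\max\{h,1/\delta\}$. Let $V$ be the vertex set of the hypergraph, and
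let the blocks be all $r$-subsets of $V$. Forbid the tuples of $h$ distinct
vertices that do not form an edge. This is a yes-instance exactly when there is a
$kr$-clique. Since $\ell=\Theta(m^r)$, Lemma~\ref{lem:packing} applies and gives
time $O(m^{r(\gamma-\eps')})$.

(ii) Let $V=[k]\cup([k]\times[d]\times\{0,1\})$. For each $a\in A_i$ create the
block $\{i\}\cup\{(i,y,a[y]):y\in[d]\}$, and for each $y\in[d]$ forbid
$((1,y,1),\dots,(k,y,1))$. Any $k$ pairwise disjoint blocks come from $k$
different sets $A_i$, and conversely. Their union avoids $\Phi$ exactly when the
vectors are orthogonal. Since $\ell=k\nu$ and $m=\nu^{o(1)}$,
Lemma~\ref{lem:packing} applies.
\end{proof}

\begin{remark}
For problem (a) with $\gamma>h$, the proof also works when $f$ is a constant with
$f\ge h$. In that case $q=O(m\ell)$, and the construction time $m^{O(1)}\ell^h$ is
still small enough, with $\eps'=\frac12\min\{\eps,\gamma-h\}$.
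\end{remark}

\begin{thebibliography}{99}\small
\bibitem{ABDN} A.~Abboud, K.~Bringmann, H.~Dell, J.~Nederlof. More consequences of
falsifying SETH and the orthogonal vectors conjecture. In \emph{STOC}, 2018.
\bibitem{ALPPW} J.~Alman, B.~Li, N.~Pant, K.~Pratt, R.~Williams. Finding
hypercliques faster than brute force. arXiv:2611.05082, 2026.
\bibitem{BKS} I.~Ben-Eliezer, M.~Krivelevich, B.~Sudakov. The size Ramsey number
of a directed path. \emph{J.\ Combin.\ Theory Ser.\ B} 102, 2012.
\bibitem{Cai} L.~Cai. Parameterized complexity of cardinality constrained
optimization problems. \emph{Comput.\ J.} 51, 2008.
\bibitem{CIMY} T.~M.~Chan, R.~Itakura, Z.~Ma, Y.~Yu. The 3-uniform hyperclique
hypothesis is false. arXiv:2611.06813, 2026.
\bibitem{DP} A.~Dudek, P.~Pra\l{}at. An alternative proof of the linearity of the
size-Ramsey number of paths. \emph{Combin.\ Probab.\ Comput.} 24, 2015.
\bibitem{EG} F.~Eisenbrand, F.~Grandoni. On the complexity of fixed parameter
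clique and dominating set. \emph{Theoret.\ Comput.\ Sci.} 326, 2004.
\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover.
\emph{J.\ ACM} 45, 1998.
\bibitem{Fischer} N.~Fischer. The hyperclique hypothesis is false.
arXiv:2611.03880, 2026.
\bibitem{FKR} N.~Fischer, M.~K\"unnemann, M.~Redzic. Conditionally tight
algorithms for maximum $k$-coverage and partial $k$-dominating set via
arity-reducing hypercuts. arXiv:2601.16923, 2026.
\bibitem{FKRS} N.~Fischer, M.~K\"unnemann, M.~Red\v{z}i\'c, J.~Stie\ss. The role
of regularity in (hyper-)clique detection and implications for optimizing Boolean
CSPs. In \emph{ICALP}, 2025. arXiv:2505.17314.
\bibitem{LVW} A.~Lincoln, V.~Vassilevska Williams, R.~Williams. Tight hardness for
shortest cycles and paths in sparse graphs. In \emph{SODA}, 2018.
\bibitem{NP} J.~Ne\v{s}et\v{r}il, S.~Poljak. On the complexity of the subgraph
problem. \emph{Comment.\ Math.\ Univ.\ Carolin.} 26, 1985.
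\bibitem{PW} M.~P\u{a}tra\c{s}cu, R.~Williams. On the possibility of faster SAT
algorithms. In \emph{SODA}, 2010.
\bibitem{SF} P.~Skowron, P.~Faliszewski. Approximating the MaxCover problem with
bounded frequencies in FPT time. arXiv:1309.4405, 2013.
\bibitem{Yuval} G.~Yuval. An algorithm for finding all shortest paths using
$N^{2.81}$ infinite-precision multiplications. \emph{Inform.\ Process.\ Lett.} 4,
1976.
\bibitem{Zwick} U.~Zwick. All pairs shortest paths using bridging sets and
rectangular matrix multiplication. \emph{J.\ ACM} 49, 2002.
\end{thebibliography}

\end{document}
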